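\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\bid}{bid}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Optimal Query Bounds for Hedonic Games on Graphs]{Optimal Query Bounds for Individual and Group Stability in Hedonic Games on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a hedonic game on a graph, only connected sets of players may form coalitions. Igarashi and Elkind proved that on a forest with $n$ players an individually stable partition can be found with $O(n^4)$ preference queries. We extend their theorem to group deviations and prove matching lower bounds. On every forest and for every $k$, some partition withstands all simultaneous moves of up to $k$ players; for fixed $k$, the deterministic query complexity of finding one is $\Theta(n^{k+3})$. In particular, the bound $O(n^4)$ is optimal. Randomization saves at most a constant factor for fixed $k\ge3$, and at most a logarithmic factor for $k\le2$. On every connected graph other than a tree, the query complexity of deciding whether a stable partition exists equals the number of connected coalitions, up to factors polynomial in $n$.
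\end{abstract}

\maketitle

\section{Introduction}
\noindent
A hedonic game describes players who have to split into groups, each of them caring only about who is in her own group~\cite{BKS,BJ}. A partition is \emph{individually stable} if nobody can gain by moving to a group whose members all agree to receive her. Such partitions need not exist. Moreover, a preference relation ranks exponentially many coalitions, so an efficient algorithm can see only a small part of it.

Both difficulties disappear when coalitions have to be connected in an acyclic network. Demange~\cite{Demange} showed that the core is then nonempty. The main theorem of Igarashi and Elkind~\cite[Theorem~1]{IE} says that an individually stable partition exists as well, and their algorithm finds one by asking the $n$ players for $O(n^4)$ comparisons between coalitions. By contrast, they show that finding a core stable partition is NP-hard even on stars. This leaves three questions. How much coordination among deviators can be handled in polynomial time? How many queries are necessary? And, as asked in~\cite{IE}, what happens on graphs that are almost acyclic?

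\smallskip
\noindent{\bf Our contribution\ }
We answer these questions in the oracle model of~\cite{IE}. We use the \emph{strong individual stability} of Aziz and Brandl~\cite{AB}, with the number of deviators limited to $k$. The resulting concept, $k$-SIS, is individual stability when $k=1$, and implies both core stability and individual stability when $k=n$.

Our main result is that a $k$-SIS partition exists on every forest and that, for fixed $k$, the deterministic query complexity of finding one is
\[
\Theta(n^{k+3}).
\]
More precisely, on trees of diameter at most $d$ the complexity is $d\,n^2(n/k)^k$ up to a factor $2^{O(k)}$, for all $3\le d\le n$ and $1\le k\le n/2$ (Theorems~\ref{thm:upper} and~\ref{thm:det}). The partition we construct also resists mergers of up to $k+1$ coalitions. Thus, already for $k=1$, we obtain a stronger guarantee than~\cite{IE} with $O(n^4)$ queries, and we show that $\Omega(n^4)$ queries are needed for individual stability alone.

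A second construction shows that randomized algorithms need $\Omega(n^{k+3})$ queries when $k\ge3$. For $k\le2$ it falls short of this by a factor $\log n$ (Theorem~\ref{thm:rand}). Finally, a single cycle in a connected graph forces any algorithm to examine a $1/\mathrm{poly}(n)$ fraction of all connected coalitions (Theorem~\ref{thm:cycle}). This identifies all classes of connected graphs on which polynomially many queries suffice. Table~\ref{tab} collects the bounds.

\smallskip
\noindent{\bf Related work\ }
To our knowledge, the bound $O(n^4)$ had been neither improved nor matched. Igarashi and Elkind also prove that forests admit partitions that are both core stable and individually stable~\cite[Theorem~7]{IE}. Later work on their model concerns learning stable partitions from samples~\cite{ISZ} and the convergence of individual deviations~\cite{FGIM}. Bounded treewidth has been studied for additively separable games in which the graph encodes the preferences~\cite{HL}. Limits on the size of a blocking coalition appear in the work of Fanelli, Monaco and Moscardelli~\cite{FMM}.

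Our algorithm combines Demange's guarantee levels with the idea, due to Igarashi and Elkind, of growing one coalition greedily at each node. The lower bounds are the main technical part of the paper. They use hidden paths and an adversary who postpones the end of a path, both familiar from lower bounds for local search~\cite{Aldous,LTT}.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & Upper bound & \multicolumn{2}{c|}{Lower bound}\\
 & & deterministic & randomized\\
\hline
Forests, $k=1$ & $O(n^4)$ \cite{IE} & $\Omega(n^4)$ & $\Omega(n^4/\log n)$\\
Forests, $k=2$ & $O(n^5)$ & $\Omega(n^5)$ & $\Omega(n^5/\log n)$\\
Forests, fixed $k\ge3$ & $O(n^{k+3})$ & $\Omega(n^{k+3})$ & $\Omega(n^{k+3})$\\
Any connected non-tree & $O(n^2F)$ & $\Omega(F/n)$ & $\Omega(F/n)$\\
\hline
\end{tabular}
\medskip
\caption{Query complexity of $k$-SIS. The first three rows concern finding a partition. The last row concerns deciding existence, and $F$ is the number of connected coalitions.}\label{tab}
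\end{table}

\section{Preliminaries}
\noindent{\bf Hedonic games\ }
Let $N$ be a set of $n$ players. A \emph{coalition} is a nonempty subset of $N$. Each player $i$ has a complete and transitive relation $\succeq_i$ on the coalitions containing her, with strict part $\succ_i$. We often specify $\succeq_i$ by utilities in $\mathbb R\cup\{\infty\}$. For a partition $\pi$ of $N$, we write $\pi(i)$ for the coalition containing $i$. The partition is \emph{individually rational} if $\pi(i)\succeq_i\{i\}$ for all $i$. A coalition $Y$ \emph{weakly blocks} $\pi$ if $Y\succeq_i\pi(i)$ for all $i\in Y$, with at least one strict preference. It \emph{strongly blocks} $\pi$ if all these preferences are strict.

\smallskip
\noindent{\bf Graphs\ }
For a graph $(N,L)$, let $\calF_L$ be the family of coalitions that induce connected subgraphs. The diameter of a forest is the largest diameter of a component. In a rooted tree, $\suc(i)$ consists of $i$ and all descendants of $i$. Every $X\in\calF_L$ has a unique node closest to the root, called its \emph{top}; if this node is $i$, then $X\subseteq\suc(i)$. A \emph{child} of $X$ is a node outside $X$ whose parent is in $X$. Logarithms are to base $2$.

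\section{Our model}
\noindent
Following~\cite{IE}, a \emph{hedonic graph game} is a hedonic game together with a graph $(N,L)$. The coalitions in $\calF_L$, and the partitions made of them, are called \emph{feasible}. A feasible partition is \emph{core stable} if no feasible coalition strongly blocks it.

An algorithm knows the graph. A \emph{query} $(i,X,Y)$ tells it whether $i$ prefers $X$, prefers $Y$, or is indifferent. We count queries in the worst case. A randomized algorithm has to succeed with probability at least $2/3$ on every game.

\begin{definition}\label{def:sis}
A feasible partition $\pi$ is \emph{$k$-strongly individually stable} ($k$-SIS) if there are no set $H\subseteq N$ with $1\le|H|\le k$ and partition $\pi'$ of $N$ such that
\begin{itemize}
\item[(i)] for all $i,j\notin H$, we have $\pi(i)=\pi(j)$ if and only if $\pi'(i)=\pi'(j)$;
\item[(ii)] for all $i\in H$, the coalition $\pi'(i)$ is feasible, $\pi'(i)\succ_i\pi(i)$, and $\pi'(i)\succeq_j\pi(j)$ for all $j\in\pi'(i)$.
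\end{itemize}
\end{definition}

The deviators may go to different coalitions or exchange places. As in~\cite{IE}, the groups they leave behind need not stay connected. Hence $1$-SIS is exactly the individual stability (IS) of~\cite{IE}, while $n$-SIS is the graph version of strong individual stability~\cite{AB}.

The simplest deviations have a single destination. A \emph{$k$-join} for $\pi$ is a pair $(X,D)$ with $X\in\pi\cup\{\emptyset\}$, $D\subseteq N\setminus X$ and $1\le|D|\le k$, such that $X\cup D$ is feasible, $X\cup D\succeq_jX$ for all $j\in X$, and $X\cup D\succ_i\pi(i)$ for all $i\in D$. Our algorithm excludes a wider class of deviations, in which whole coalitions may move too.

\begin{definition}
Let $\pi$ be a feasible partition and $Y$ a coalition. A player $i\in Y$ is a \emph{defector} if $\pi(i)\not\subseteq Y$. The \emph{parts} of $Y$ are the coalitions of $\pi$ contained in $Y$ and the singletons of the defectors. We call $\pi$ \emph{$k$-union stable} if no feasible coalition $Y$ with at most $k+1$ parts weakly blocks $\pi$ while making all its defectors strictly better off.
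\end{definition}

\begin{example}
Consider the path $1,2,3,4$, and let all coalitions not mentioned below be worse than being alone. Suppose first that everybody prefers $N$ to being alone, and that players $2$ and $3$ are indifferent between $N$ and $\{2,3\}$. Then $\{\{1\},\{2,3\},\{4\}\}$ is core stable and IS. It is not $2$-SIS, since $1$ and $4$ can join $\{2,3\}$ together.

Suppose instead that everybody ranks $N$ first, her pair among $\{1,2\}$ and $\{3,4\}$ second, and being alone third. Then $\{\{1,2\},\{3,4\}\}$ is IS, but not $1$-union stable.
\end{example}

\begin{lemma}\label{lem:join}
On a forest, a feasible partition is $k$-SIS if and only if it has no $k$-join. In particular, every $k$-union stable partition is $k$-SIS.
\end{lemma}

\begin{proof}
A $k$-join $(X,D)$ yields a deviation as in Definition~\ref{def:sis} with $H=D$. Conversely, take such a deviation $(H,\pi')$, and call the coalitions $\pi'(i)$, $i\in H$, \emph{new}. If a new coalition $Y$ is contained in $H$, then $(\emptyset,Y)$ is a $k$-join. Otherwise, by~(i), for each new $Y$ there is $X_Y\in\pi$ with $Y\setminus H=X_Y\setminus H\ne\emptyset$, and the map $Y\mapsto X_Y$ is injective. By~(ii), $X_Y\ne Y$. So if $X_Y\subseteq Y$ for some $Y$, then $(X_Y,Y\setminus X_Y)$ is a $k$-join.

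Suppose that this never happens. Then each $X_Y$ contains a player of $H\setminus Y$, and therefore meets a new coalition other than $Y$. Iterating, we find distinct new coalitions $Y_1,\dots,Y_p$, $p\ge2$, such that in the cyclic sequence
\[
Y_1,\ X_{Y_1},\ Y_2,\ X_{Y_2},\ \dots,\ Y_p,\ X_{Y_p}
\]
each set meets its two neighbors. These two neighbors are distinct members of one partition, so they are disjoint. Root the tree containing all these sets, and let $S$ be a set of the sequence whose top is deepest. A connected set that meets $S$, and whose top is not deeper, contains the top of $S$. Thus both neighbors of $S$ contain this node, a contradiction.

Finally, if $(X,D)$ is a $k$-join, then $X\cup D$ weakly blocks $\pi$, has at most $k+1$ parts, and has all its defectors in $D$.
\end{proof}

\section{Strong Individual Stability}
\noindent
This section deals with forests. We first give the algorithm, and then show that its number of queries is optimal.

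\begin{theorem}\label{thm:upper}
Let $1\le k\le n$. Every hedonic graph game on a forest of diameter at most $d$ has a feasible partition that is $k$-union stable, and hence $k$-SIS. Such a partition can be found deterministically with at most $(d+1)\,n^2(2en/k)^k$ queries, and in polynomial time when $k$ is fixed.
\end{theorem}

\begin{proof}
Feasible coalitions lie within components, so it is enough to treat a tree, which we root at any node $r$. Working upwards, we assign to each player $i$ a coalition $B(i)$ with top $i$, which serves as her guarantee. She starts alone, and repeatedly absorbs up to $k$ descendants or guarantees of descendants. She may do so as long as no other member falls below his own guarantee.

Formally, the \emph{pieces} for $i$ are the sets $\{j\}$ and $B(j)$ with $j\in\suc(i)\setminus\{i\}$. For a coalition $X$ with top $i$, let $\calE_i(X)$ consist of the feasible coalitions $Y$ that are unions of $X$ with at most $k$ pieces and satisfy $Y\succeq_jB(j)$ for all $j\in Y\setminus\{i\}$.

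\begin{algorithm}[ht]
\caption{Finding $k$-union stable partitions}\label{alg}
\begin{algorithmic}[1]
\FOR{each $i\in N$, descendants before ancestors}
\STATE $B(i)\leftarrow\{i\}$
\REPEAT
\STATE $X\leftarrow B(i)$
\STATE $B(i)\leftarrow$ a largest set among $i$'s favorites in $\calE_i(X)$
\UNTIL{$B(i)=X$}
\STATE $\pi_i\leftarrow\{B(i)\}\cup\bigcup\{\pi_j\mid j\text{ is a child of }B(i)\}$
\ENDFOR
\RETURN $\pi_r$
\end{algorithmic}
\end{algorithm}

In each round of Algorithm~\ref{alg} we have $X\in\calE_i(X)$. Hence $i$ never becomes worse off, and $B(i)$ grows in every round but the last. The final value of $B(i)$ satisfies
\begin{itemize}
\item[(a)] $B(i)\succeq_jB(j)$ for all $j\in B(i)$;
\item[(b)] $B(i)\succeq_iY$ for all $Y\in\calE_i(\{i\})$;
\item[(c)] $B(i)\succ_iY$ for all $Y\in\calE_i(B(i))\setminus\{B(i)\}$.
\end{itemize}
Here (b) comes from the first round, and (c) from the last round and the tie-breaking rule. The output $\pi=\pi_r$ is a feasible partition, and each of its coalitions equals $B(j)$, where $j$ is its top. By~(a), $\pi(j)\succeq_jB(j)$ for all $j\in N$.

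Suppose that $Y$ violates $k$-union stability, and let $i$ be its top. Then $Y\succeq_j\pi(j)\succeq_jB(j)$ for all $j\in Y$. At most $k$ parts of $Y$ do not contain $i$, and each of them is a piece for $i$. If $i$ is a defector, it follows that $Y\in\calE_i(\{i\})$. Then (b) gives $\pi(i)\succeq_iB(i)\succeq_iY$, although defectors strictly gain. If $i$ is not a defector, then $\pi(i)\subseteq Y$ has top $i$, so $\pi(i)=B(i)$ and $Y\in\calE_i(B(i))$. As somebody strictly gains, $Y\ne B(i)$. Now (c) gives $\pi(i)\succ_iY$, again a contradiction.

Each round examines at most $\sum_{t\le k}\binom{2n}{t}\le(2en/k)^k$ unions. For each of them, $n-1$ queries decide membership in $\calE_i(X)$, and one more compares it with the best member found so far. The total number of rounds is at most $\sum_i|\suc(i)|\le(d+1)n$.
\end{proof}

Every graph with a cycle carries a game without an IS partition~\cite[Proposition~4]{IE}. Taking $k=n$, we get the following characterization.

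\begin{cor}
A graph is a forest if and only if every hedonic graph game on it has a strongly individually stable feasible partition.
\end{cor}

The existence part also follows by combining Lemma~\ref{lem:join} with the tie-breaking argument in the proof of~\cite[Theorem~7]{IE}.

\subsection{Query complexity of $k$-SIS}\label{sec:common}
We prove two lower bounds. In both, $\gamma>0$ is an absolute constant and $n$ exceeds an absolute constant.

\begin{theorem}\label{thm:det}
Let $1\le k\le n/2$ and $3\le d\le n$. There is a tree with $n$ nodes and diameter at most $d$ on which every deterministic algorithm for finding a $k$-SIS partition needs at least $d\,n^2(\gamma n/k)^k$ queries.
\end{theorem}

\begin{theorem}\label{thm:rand}
Let $1\le k\le n/2$. There is a tree with $n$ nodes on which every randomized algorithm for finding a $k$-SIS partition needs at least $n^3(\gamma n/k)^k$ queries if $k\ge3$, and at least $\gamma n^{k+3}/\log n$ queries if $k\le2$.
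\end{theorem}

Both bounds carry over to strict preferences. Indeed, we can break ties in favor of larger coalitions, and then lexicographically. This costs no extra queries and preserves every $k$-join, so by Lemma~\ref{lem:join} an algorithm for strict preferences solves the general problem.

\smallskip
\noindent{\bf Large $k$\ }
If $k>\log n$, a star suffices for both theorems. Let $S$ consist of the center and $k$ uniformly random leaves. Give utility $1$ to $S$, utility $0$ to singletons, and utility $-1$ to all other coalitions. Every $k$-SIS partition contains $S$. Until an algorithm names $S$, the answers it receives do not depend on $S$. With $Q$ queries it therefore succeeds with probability at most $(2Q+1)/\binom{n-1}{k}$. Since $n^3<8^k$, we obtain $Q\ge\frac14\binom{n-1}{k}\ge n^3\bigl(n/(64k)\bigr)^k$.

From now on we assume $k\le\log n$, and put
\[
m=\lfloor n/40\rfloor,\qquad q=\lfloor m/k\rfloor,\qquad K=\binom{9m}{k},\qquad T=\lfloor qK/16\rfloor.
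\]
For large $n$ we have
\begin{equation}\label{eq:T}
T\ge\frac{m}{64k}\Bigl(\frac{9m}{k}\Bigr)^k.
\end{equation}
Both constructions use a gadget that hides one coalition at a cost of about $mT$ queries. They differ in how they force the algorithm to pay this cost many times.

\smallskip
\noindent{\bf The tree\ }
The tree consists of a path, the \emph{spine}, with leaves attached to it. The two ends of the spine are the \emph{hubs}. The spine contains two disjoint subpaths, the \emph{arms}, each of which ends at a hub. On an arm, \emph{outward} means towards its hub. Some nodes of the arms are designated as \emph{origins}. Each hub carries the following leaves: $m$ \emph{inspectors}, $10m$ \emph{key leaves}, and one \emph{tag} for every origin on its arm. Idle leaves at a hub bring the number of players to $n$.

\smallskip
\noindent{\bf Tracks\ }
Each origin $t$ has a \emph{chain} $\emptyset=Z^t_0\subset Z^t_1\subset\dots\subset Z^t_q$ of sets of key leaves of its hub, with $|Z^t_l|=lk$. The \emph{track} of $t$ is the increasing sequence of feasible coalitions obtained from $\{t\}$ by adding
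\begin{itemize}
\item[(T1)] the nodes of the arm outward of $t$, one at a time;
\item[(T2)] the tag of $t$, and then the hub's inspectors, one at a time in a fixed order;
\item[(T3)] the blocks $Z^t_l\setminus Z^t_{l-1}$ for $l=1,\dots,q$, one block at a time;
\item[(T4)] a possibly empty \emph{tail} of further players, one at a time.
\end{itemize}
A player receives a \emph{nominal utility} on entering, and keeps it along the track. It is $0$ for $t$, it is $\infty$ for the nodes added in (T1), and it is $1$ for leaves. For spine nodes in the tail it is a finite positive number, specified later.

The chains and tails are hidden from the algorithm. A \emph{candidate} is a coalition that lies on a track for some choice of the hidden data. It is \emph{genuine} if it does so for the actual choice, and \emph{fake} otherwise. A candidate determines its origin, through its tag or, if it has none, as its innermost node. In both constructions it also determines its nominal utilities. A fake candidate contains key leaves, and hence all $m$ inspectors of its hub. One of these inspectors is its \emph{objector}.

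The objector of a fake candidate has utility $-1$ for it. All other utilities for candidates are nominal. Singletons have utility $0$. Every remaining coalition has utility $-1$ for all its members, apart from the central coalitions of Section~\ref{sec:rand}. In both constructions, utility $\infty$ occurs only for an arm node in a coalition that contains her inward neighbor.

\begin{lemma}\label{lem:track}
If a $k$-SIS partition contains a candidate $X$ with origin $t$, then $X$ is genuine and contains $Z^t_q$.
\end{lemma}

\begin{proof}
By individual rationality, $X$ is genuine. If it does not contain $Z^t_q$, let $X\cup D$ be the next coalition on the track. Then $|D|\le k$, and the members of $X$ are indifferent between $X$ and $X\cup D$. If $D$ consists of leaves, their hub is in $X$, so they are currently alone and would go from $0$ to $1$. Otherwise $D$ is a single node added in (T1). Her inward neighbor is in $X$, so her current utility is finite, and she would get $\infty$. In both cases $(X,D)$ is a $k$-join.
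\end{proof}

\noindent{\bf Tests\ }
We allow the algorithm to make \emph{value queries}, which return the utility of a player for a coalition. Two value queries simulate one ordinary query.

For the analysis we use a third kind of question. A \emph{test} of an origin $t$ asks whether a given candidate with origin $t$ and at least one key leaf is genuine. The test \emph{opens} $t$ if the key leaves of this candidate are exactly $Z^t_q$. A test that does not open $t$ has answer ``yes'' precisely when these key leaves form a member of the chain. In particular, its answer does not depend on the tail.

\begin{lemma}\label{lem:chain}
Choose the chains independently and uniformly at random, and consider a deterministic procedure that accesses them only through tests. With probability at least $1-n2^{-q}=1-o(1)$, no origin is opened by one of its first $T$ tests.
\end{lemma}

\begin{proof}
Fix an origin and the chains of all other origins. Up to the moment when it is opened, its tests amount to questions ``does $S$ belong to the chain $Z_1,\dots,Z_q$?''. Call $|S|/k$ the \emph{level} of the question. A question is a \emph{record} if its answer is ``yes'' and its level exceeds that of every earlier ``yes''. If the origin is opened within $T$ tests, then the records occur at some times $\tau_1<\dots<\tau_p\le T$, with levels $l_1<\dots<l_p=q$. Fix such a pattern, and put $l_0=0$ and $\delta_j=l_j-l_{j-1}$.

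Given $Z_1,\dots,Z_{l_{j-1}}$, replay the procedure, answering questions of level at most $l_{j-1}$ truthfully and all others by ``no''. Let $S_j$ be the set in question number $\tau_j$, if the replay gets that far. If the pattern occurs, then the replay is accurate up to this question, and so $Z_{l_j}=S_j$. Conditionally on $Z_1,\dots,Z_{l_{j-1}}$, the set $S_j$ is fixed, while $Z_{l_j}$ is uniform over
\[
\binom{10m-l_{j-1}k}{\delta_jk}\ge\binom{9m}{\delta_jk}\ge8^{\delta_j-1}K
\]
sets. The last step holds because $\binom{9m}{x}\ge8\binom{9m}{x-1}$ for $1\le x\le m$. Hence the pattern has probability at most $8^{-q}(8/K)^p$.

There are at most $2^q$ choices of levels, and at most $T^p/p!$ choices of $p$ times. So the origin is opened within $T$ tests with probability at most
\[
4^{-q}\sum_{p\ge0}\frac{(8T/K)^p}{p!}\le4^{-q}e^{q/2}\le2^{-q}.
\]
A union bound over the origins completes the proof.
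\end{proof}

\subsection{Query complexity of $k$-SIS: deterministic algorithms}
Here the tails act as pointers. They lead from one arm to the other and back, moving outward each time, and a stable partition has to reveal where they end.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $h=\min\{\lfloor(d-1)/2\rfloor,m\}$, so that $h\ge d/50$ for large $n$. The spine is
\[
2h-1,\ \dots,\ 5,\ 3,\ 1,\ 2,\ 4,\ 6,\ \dots,\ 2h.
\]
The odd nodes form one arm and the even nodes the other. Every spine node is an origin. The tree has diameter $2h+1\le d$, and at most $26m$ players that are not idle.

The tails are determined by a hidden sequence $1=a_0<a_1<\dots<a_z\le2h$ of alternating parity, where $z\ge0$. The origins $a_0,\dots,a_{z-1}$ are \emph{active}. The tail of an active origin $a_i$ runs along the spine from $a_i$ towards $a_{i+1}$, and consists of the nodes strictly between them. These nodes have nominal utility $a_i$. All other tails are empty.

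\begin{lemma}\label{lem:spiral}
Every $k$-SIS partition contains a candidate with origin $a_z$ that includes $Z^{a_z}_q$.
\end{lemma}

\begin{proof}
By individual rationality, every coalition of the partition that meets the spine is a candidate. By Lemma~\ref{lem:track}, it is genuine and has completed (T3), so it contains its hub. No track reaches the opposite hub. Hence the spine is covered by exactly two coalitions $X$ and $Y$, whose origins $s<t$ have opposite parity. Let $x\in X$ and $y\in Y$ be the spine nodes at which they meet. Since $x$ is $s$ or belongs to the tail of $s$, her utility is at most $s$.

Suppose that $t$ is active. The next term of the sequence lies on the arm of $s$, outward of $s$. So $Y\cup\{x\}$ is on the track of $t$, and gives $x$ utility $t>s$. Then $(Y,\{x\})$ is a $1$-join, a contradiction. Thus $t$ is not active, $y=t$, and $t$ has utility $0$.

If $s$ is not active either, then $x=s$. The adjacent nodes $s$ and $t$ are then $1$ and $2$. As $1$ is not active, we have $z=0$ and $s=a_z$.

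If $s=a_i$ is active, then $a_{i+1}\notin X$, so $a_{i+1}\ge t$. If $a_{i+1}>t$, then $X\cup\{t\}$ is on the track of $s$ and gives $t$ utility $s>0$, which yields a $1$-join. Hence $t=a_{i+1}$. As $t$ is not active, $t=a_z$.
\end{proof}

Consider a correct deterministic algorithm that makes at most $Q$ queries, and thus at most $2Q$ value queries. For a given choice of chains, an adversary selects objectors and tails during the run. Repeated value queries get the same answer.

\emph{Objectors.} A value query can depend on hidden data only if it asks an inspector about a candidate $X$ with key leaves. If some other inspector in $X$ has not yet been asked about $X$, the adversary answers $1$. Otherwise it tests $X$. If $X$ is genuine, it answers $1$; if not, it makes this last inspector the objector and answers $-1$. When the algorithm halts, the adversary also tests the candidates with key leaves in the output partition. There are at most two of them.

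\emph{Tails.} The adversary maintains an initial part of the sequence, starting with $a_0=1$. Let $f$ be its current last term. When $f$ is first opened, the adversary looks for the smallest unopened origin that is larger than $f$ and has the opposite parity. If there is one, it is appended to the sequence before the test is answered. The sequence changes at no other time. Since only unopened origins are appended, the tail of an origin never changes after the test that first opens it.

At any point, the answers given so far are consistent with a game. To obtain one, keep the current sequence, and give each fake candidate without an objector an inspector who has not been asked about it. So the algorithm halts within $2Q$ value queries, and its output is $k$-SIS in the game obtained at the end. By Lemma~\ref{lem:spiral} and the final tests, $a_z$ has been opened.

By the adversary's rule, all of $a_0,\dots,a_z$ have then been opened. So has every origin $v$ of parity opposite to $a_i$ with $a_i<v<a_{i+1}$, where $0\le i\le z$ and $a_{z+1}=\infty$. Consequently, each of the $h$ pairs $\{2j-1,2j\}$ contains an opened origin.

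The algorithm and the adversary together access the chains only through tests. By Lemma~\ref{lem:chain}, for some choice of chains they make at least $hT$ tests. Apart from the final ones, each test uses $m$ value queries about its own candidate. Hence $2Q\ge m(hT-2)$. The theorem follows from~\eqref{eq:T}, $h\ge d/50$ and $k\le2^k$.
\end{proof}

\subsection{Query complexity of $k$-SIS: randomized algorithms}\label{sec:rand}
A randomized algorithm could skip most of the sequence $a_0,\dots,a_z$ by opening origins at random. We prevent this with a coalition that grows from the middle of the spine through a series of locks. To pass a lock it has to dial a password, which is hidden in two tails.

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Passwords are strings of length $\ell$ over $\{0,\dots,b-1\}$, where
\[
\begin{array}{lll}
\ell=2k+10, & b=2\lfloor m/\ell\rfloor & \text{if }k\ge3,\\[2pt]
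\ell=\lceil7\log n\rceil, & b=2 & \text{if }k\le2.
\end{array}
\]
Let $J=\lfloor m/(\ell+1)\rfloor$. There are $J$ hidden passwords $\theta_1,\dots,\theta_J$. If $k\ge3$, we require that no two of them agree in any position; note that $J\le b/2$ in this case.

For a string $x$ of length $\ell$, let $\val_0(x)$ be the number it represents in base $b$, most significant digit first, and let $\val_1(x)=b^\ell-1-\val_0(x)$. For a string $w$ of length at most $\ell$ and $\sigma\in\{0,1\}$, put
\[
\bid_\sigma(w)=1+\max\{\val_\sigma(x)\mid w\text{ is a prefix of }x\}.
\]

\emph{The tree.} The spine consists of arm $0$, a center $c$, and arm $1$. Each arm is divided into $J$ segments of $\ell+1$ nodes, numbered outward. The outermost node of each segment is an origin. The two segments numbered $j$ form \emph{lock}~$j$. Each hub has an additional leaf $(i,x)$ for every position $i\le\ell$ and digit $x$. If $k\ge3$, the center has such leaves too. If $k\le2$, the center instead has a leaf $(j,i,x)$ for every lock $j$, position $i$ and digit $x$. At most $33m$ players are not idle.

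\emph{Tails.} The tail of the origin of lock $j$ on arm $\sigma$ begins with the $\ell$ leaves $(i,x)$ of its hub that spell $\theta_j$, in order. It continues with the other $\ell$ nodes of its segment, from the outside in. These nodes have nominal utility $\val_\sigma(\theta_j)+\frac12$, which can be read off the leaves of the candidate.

\emph{Central coalitions.} These are the coalitions that can be reached from $\{c\}$ by the following steps. The center has utility $0$, leaves have utility $1$, and each spine node keeps the utility she receives on entering. We start at lock $1$, with the empty string dialed. At lock $j$, with a string $w$ of length $i-1<\ell$ dialed, a digit $x$ is dialed as follows.
\begin{itemize}
\item If $k\ge3$, the next nodes of both arms and the center's leaf $(i,x)$ enter together. This step is available if that leaf is not yet a member.
\item If $k\le2$, the next node of arm $x$ enters, and in a second step the leaf $(j,i,x)$ enters.
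\end{itemize}
A node of arm $\sigma$ who enters in this way receives utility $\bid_\sigma(wx)$. After $\ell$ digits, the growth stops unless the string dialed is $\theta_j$. If it is, the remaining nodes of lock $j$ enter one at a time, first along arm $0$ and then along arm $1$, with utility $\infty$. From the first of these steps on, we say that the coalition has \emph{passed} lock $j$. After the last of them it is at lock $j+1$ with the empty string dialed, or stops if $j=J$.

Given the passwords, a central coalition determines the steps that produced it. Its utilities are therefore well defined.

\begin{lemma}\label{lem:locks}
In every $k$-SIS partition $\pi$, the coalition $W=\pi(c)$ is central and has passed all locks.
\end{lemma}

\begin{proof}
By individual rationality, $W$ is central. Suppose that it has not passed lock $J$. If the next step adds a leaf $(j,i,x)$, or a node with utility $\infty$, then this step is a $1$-join. So $W$ is at some lock $j$, with a string $w\ne\theta_j$ dialed. It contains all earlier locks, and neither origin of lock $j$.

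Let $X_\sigma\in\pi$ contain the origin of lock $j$ on arm $\sigma$. It is a genuine candidate. It lies on the track of that origin, since earlier origins are in $W$ and later tracks do not reach lock $j$. By Lemma~\ref{lem:track}, it has completed (T3). It also contains the leaves spelling $\theta_j$, since otherwise the next one would join it. A spine node between $W$ and $X_\sigma$ would be in a coalition containing neither $c$ nor an origin, and hence alone. The outermost such node would then join $X_\sigma$. Thus $W$ and $X_\sigma$ cover the segment.

Suppose that $w$ is a proper prefix of $\theta_j$, with next digit $x$. Dialing $x$ is available; for $k\ge3$ this is because passwords never agree in a position. A node of arm $\sigma$ who enters in this step moves from $\val_\sigma(\theta_j)+\frac12$ to $\bid_\sigma(wx)\ge\val_\sigma(\theta_j)+1$. An entering leaf moves from $0$ to $1$. We obtain a $3$-join if $k\ge3$, and a $1$-join if $k\le2$.

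Otherwise, let $i$ be the first position in which $w$ differs from $\theta_j$. Put $\sigma=0$ if $w$ has the smaller digit there, and $\sigma=1$ if it has the larger one. In both variants, a node of arm $\sigma$ entered when digit number $i$ was dialed. So the outermost node $v$ of $W$ on arm $\sigma$ has utility $\bid_\sigma(w')$ for a prefix $w'$ of $w$ of length at least $i$. By the choice of $\sigma$, this is at most $\val_\sigma(\theta_j)$. Hence $(X_\sigma,\{v\})$ is a $1$-join, a contradiction.
\end{proof}

Choose the chains and the tuple of passwords independently and uniformly at random. For every candidate $X$ with key leaves, independently choose a uniform inspector $\nu(X)\in X$, who is the objector if $X$ is fake. Consider a randomized algorithm with $Q$ queries; we may assume $Q\le n^{k+3}$. By averaging, we can fix its coins so that it succeeds with probability at least $2/3$ on this random game. We let it finish with a value query about the coalition of $c$ in its output. It then makes at most $R=2Q+1$ value queries.

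We perform a test when $\nu(X)$ is first asked about $X$. No other answer depends on the chains. As long as $X$ has not been tested, $\nu(X)$ is uniform among the inspectors not yet asked about $X$. So a query about $X$ causes a test with probability at most $2/m$, provided that at most $m/2$ inspectors were asked about $X$ before. At most $2R/m$ candidates are queried more than $m/2$ times. Therefore
\begin{equation}\label{eq:tests}
\mathbb E[\text{number of tests}]\le4R/m.
\end{equation}

Next we show that passwords cannot be guessed. Fix $j$ and all random choices except $\theta_j$. We claim that any fixed coalition $Y$ is a central coalition that has passed lock $j$ with probability at most $n^{-k-5}$. If $k\le2$, the leaves of $Y$ determine $\theta_j$, and $2^{-\ell}\le n^{-7}$. If $k\ge3$, the digits of $\theta_j$ are independent, and each is uniform over at least $b/2$ values. The spine nodes of $Y$ determine which locks it must have passed. After we discard the leaves that spell the other passwords of these locks, at most two leaves may remain in each position: one for $\theta_j$, and one for a string being dialed. The probability is thus at most $(4/b)^\ell\le n^{-\ell/2}=n^{-k-5}$, as claimed.

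The central coalitions that have not passed lock $j$, and their utilities, do not depend on $\theta_j$. Consider the run in which all other coalitions containing $c$ are reported to have utility $-1$. Stop it when an origin of lock $j$ is opened, or after $R$ queries. This run does not depend on $\theta_j$. Until it stops, the real run agrees with it up to the first query about a coalition that has passed lock $j$. Hence such a query precedes the opening of an origin of lock $j$ with probability at most $Rn^{-k-5}$. The probability that this happens for some $j$ is at most $JRn^{-k-5}\le3/n$.

Combining this with Lemmas~\ref{lem:chain} and~\ref{lem:locks}, we see that with probability at least $2/3-o(1)\ge1/2$ every lock has an origin that is opened, and tested at least $T$ times. By~\eqref{eq:tests}, $R\ge mJT/8$. Now $J=\Omega(n/k)$ if $k\ge3$, and $J=\Omega(n/\log n)$ if $k\le2$. The theorem follows from~\eqref{eq:T}.
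\end{proof}

\section{Graphs with Cycles}
\noindent
Outside forests a stable partition may fail to exist, so we consider the problem of deciding whether there is one. The next theorem holds for each individual graph, however close it is to a tree.

\begin{theorem}\label{thm:cycle}
Let $(N,L)$ be a connected graph with a cycle, let $F=|\calF_L|$, and let $k\ge1$. Every randomized algorithm that decides whether a game on $(N,L)$ has a $k$-SIS partition needs at least $F/(6n)$ queries. A deterministic algorithm can decide this, and find such a partition if there is one, with $O(n^2F)$ queries.
\end{theorem}

\begin{proof}
For the upper bound, sort the feasible coalitions of every player. This takes $O(nF\log F)=O(n^2F)$ queries and reveals all relevant preferences.

For the lower bound, we start from a variant $\calG$ of the game in~\cite[Proposition~4]{IE}. Let $C$ be a shortest cycle, which has no chords, and orient it. An \emph{arc} is a set of at most $|C|-1$ consecutive nodes of $C$. A member of an arc has utility $1$ if the arc contains her successor, and $0$ otherwise. Singletons have utility $0$, and all other coalitions have utility $-1$. An individually rational partition splits $C$ into at least two arcs. Since $|C|\ge3$, one of them has at most $|C|-2$ nodes. The node preceding it gains by joining it, and harms nobody. So $\calG$ has no $k$-SIS partition.

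For a feasible coalition $S$ that meets $C$, obtain $\calG_S$ from $\calG$ by giving all members of $S$ utility $2$ for $S$. The set $C\setminus S$ induces a forest, so by Theorem~\ref{thm:upper} the game restricted to it has a $k$-SIS partition $\pi_0$. Extend $\pi_0$ by $S$ and by singletons to a partition $\pi$ of $N$. All utilities in $\pi$ are nonnegative. In a deviation from $\pi$, a coalition containing a deviator cannot meet $S$, whose members would lose in any other coalition. As the deviator gains, her coalition is an arc within $C\setminus S$. The deviation thus restricts to a deviation from $\pi_0$, which is impossible. So $\pi$ is $k$-SIS in $\calG_S$.

There are at least $F/n$ such coalitions $S$. To see this, fix for each node $x$ a shortest path $P_x$ from $x$ to $C$. Map $X\in\calF_L$ to the pair $(X\cup P_x,x)$, where $x$ is a node of $X$ closest to $C$. Since $X\cap P_x=\{x\}$, this map is injective.

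The games $\calG$ and $\calG_S$ can be told apart only by a query that names $S$. So on input $\calG$, a correct algorithm names each $S$ with probability at least $1/3$. Each query names two coalitions, so at least $F/(6n)$ queries are needed.
\end{proof}

\begin{cor}
Fix $k\ge1$ and a class of connected graphs. The following are equivalent.
\begin{itemize}
\item[(i)] Polynomially many queries suffice to find a $k$-SIS partition, or to report that there is none, in every game on a graph of the class.
\item[(ii)] The graphs of the class that are not trees have polynomially many connected subsets.
\end{itemize}
\end{cor}

For instance, adding one edge to a star raises the query complexity of individual stability from $O(n^3)$ to $\Omega(2^n/n)$.

\section{Conclusions and Future Work}
\noindent
On forests, stability against groups of any fixed size $k$ can be achieved with $\Theta(n^{k+3})$ queries, so each additional deviator costs a factor of $n$. On all other connected graphs, no algorithm does much better than reading the preferences over all feasible coalitions.

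Two gaps remain. We do not know whether randomization can save a factor of up to $\log n$ when $k\le2$, and for growing $k$ our bounds differ by a factor $2^{O(k)}$. Also, our lower bounds rely on unrestricted preferences. They leave room for faster algorithms, on trees and on nearly acyclic graphs, when preferences have a succinct representation.

\end{document}
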